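\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\cX}{\mathcal X}
\newcommand{\Prob}{\mathbb P}
\newcommand{\EXP}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Exact large deviations on homogeneous spaces]{Exact large deviations for random walks on tori and homogeneous spaces}
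\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sums $S_N=\sum_{k<N}f(g_k\cdots g_1x)$, where the $g_k$ are iid and $x$ is a fixed point of a torus or of an arithmetic quotient of a simple Lie group. We prove that, near the mean, a Large Deviation Principle holds from every point with infinite orbit. The rate function is analytic and does not depend on the point. We then characterize the points at which the Bahadur--Rao expansions hold. They hold to all orders if the distance from $x$ to the finite orbits of size at most $R$ is at least $\exp(-R^{o(1)})$. At every other point with infinite orbit, even the first term fails for some H\"older observable. The proofs use no spectral gap on a space where evaluation at $x$ is continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_N$ be a sum of $N$ bounded iid random variables, and let $a$ lie between their mean and their essential supremum. By Cram\'er's Large Deviation Principle (LDP), $\Prob(S_N\ge aN)=e^{-I(a)N+o(N)}$ for a convex rate function $I$. Bahadur and Ranga Rao \cite{BR} replaced the factor $e^{o(N)}$ by an asymptotic series. We use the terminology of Fernando and Hebbar \cite{FH}, adding the requirement that the first coefficient be positive.

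\begin{defin}
$S_N$ admits a \emph{strong expansion of order $r$} at $a$ if there are real numbers $D_k$, with $D_0>0$, such that
\[
\Prob(S_N\ge aN)\,e^{I(a)N}=\sum_{k=0}^{\lfloor r/2\rfloor}\frac{D_k}{N^{k+1/2}}+o\big(N^{-(r+1)/2}\big).
\]
\end{defin}

In \cite{FH} such expansions are obtained for Markov chains and dynamical systems by the Nagaev--Guivarc'h method \cite{HH}. That method needs a Banach space on which the twisted Markov operators have a spectral gap and on which the initial distribution is a continuous functional.

This paper treats a basic class of chains for which such a space is not at hand. Let $X_n=g_n\cdots g_1x$, where the $g_k$ are iid elements of $\SL_d(\Z)$ acting on $\T^d$, or of a simple Lie group $G$ acting on $G/\Lambda$. Each finite orbit carries a stationary measure, and on the torus these orbits are dense. So the Markov operator has no spectral gap on a space that contains the Lipschitz functions and has continuous point evaluations.

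The first order behaviour of these walks is well understood. Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and Benoist and Quint \cite{BQ1,BQ2} proved that they equidistribute from every point with infinite orbit. Rates were obtained in \cite{BFLM,HS} for tori, and by B\'enard and He \cite{BH1,BH2} for $G/\Lambda$. The Markov operator has a spectral gap on $L^2$ \cite{FS,Sh}, so the classical method applies when the starting point has an $L^2$ density.

Much less is known about fluctuations from a prescribed point. The closest result is due to Boyer \cite{Bo}. He proved the central limit theorem and the law of the iterated logarithm on the torus, for points that are approximated to within $\exp(-Bq^\beta)$, with $\beta$ small, by only finitely many rationals $p/q$. Walks whose steps have an absolutely continuous component can be treated by Harris theory \cite{Pr}. For diagonal flows started from Haar measure, Kim and Mor \cite{KM} prove exponential upper bounds. We know of no LDP for a finitely supported walk started at a prescribed point with infinite orbit, even on $\T^2$.

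We prove the following for finitely supported walks on tori, and for finitely supported algebraic walks on arithmetic quotients $G/\Lambda$.
\begin{enumerate}
\item Near the mean, the LDP holds from \emph{every} point with infinite orbit, with one analytic rate function (Theorem \ref{LDP}).
\item Strong expansions of all orders hold at every point satisfying a mild Diophantine condition (Theorem \ref{Strong}). For symmetric or lazy walks this covers every non-constant bounded Lipschitz observable.
\item The Diophantine condition is also necessary, already for the expansion of order $0$ (Theorem \ref{Converse} and Corollary \ref{Iff}).
\end{enumerate}
The restriction to a neighbourhood of the mean cannot be removed. Far from it, the LDP may fail for a residual set of starting points (Proposition \ref{Far}).

The difficulty is that tilting by $e^{\theta S_N}$ changes probabilities by exponential factors, while from a Liouville point the walk may equidistribute arbitrarily slowly. To prove equidistribution at scale $1/R$, we therefore remove the tilt only during the last $O(\log R)$ steps. This costs a small power of $R$. A drift inequality shows that the tilted walk is unlikely to be near a small finite orbit when these steps begin. It follows that the tilted law is dominated by Haar measure at scale $1/R$, up to a small power of $R$, and this is enough to turn $L^2$ decay into a pointwise estimate.

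The ingredients have earlier sources. The drift functions go back to Eskin and Margulis \cite{EM} and to \cite{BQ1}. Their combination with the rates of \cite{BFLM} is due to Boyer, and our Diophantine condition is modelled on his. Passing from an $L^2$ gap to a measure that looks absolutely continuous at a small scale is the last phase of the proofs in \cite{BH1,BH2}.

Section \ref{Main} lists abstract conditions and states the results, and Section \ref{Proofs} proves them. Section \ref{Eg} and Appendix \ref{Drift} verify the conditions. We write $C$ and $c$ for positive constants whose values may change, and $\|\psi\|_{C^\beta}$ for the sum of the sup norm and the $\beta$-H\"older seminorm. H\"older and Lipschitz functions are always assumed bounded.

\section{Main Results}\label{Main}

Let $\cX$ be a separable metric space with a non-atomic Borel probability measure $m$. Let $\mu$ be a finitely supported probability measure on the group of bi-Lipschitz homeomorphisms of $\cX$ that preserve $m$, and let $\Gamma$ be the group generated by $\supp\mu$. Fix a common Lipschitz constant $L\ge3$ for the maps $g^{\pm1}$, $g\in\supp\mu$. Under $\Prob_x$ the $g_k$ are iid with law $\mu$, and $X_n=g_n\cdots g_1x$. For a real function $f$ put
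\[
S_N=\sum_{k=0}^{N-1}f(X_k),\qquad P\psi(y)=\sum_g\mu(g)\psi(gy).
\]
Write $L^2_0$ for the functions in $L^2(m)$ with mean zero.

\medskip\noindent
\underline{\textbf{Condition $[A]$}}: The spectral radius of $P$ on $L^2_0$ is less than $1$. We say that $[A']$ holds if even the norm of $P$ on $L^2_0$ is less than $1$.

\medskip\noindent
\underline{\textbf{Condition $[B]$}}: The set of points with finite orbit is the union of an increasing family $(W_R)_{R\ge2}$ of finite $\Gamma$-invariant sets. There are a Borel function $u:\cX\to[1,\infty)$ and constants $A\ge1$, $\alpha,\kappa\in(0,1]$, $\rho\in(0,1)$ such that the functions
\[
U_R=u+\dist(\cdot,W_R)^{-\kappa}\qquad(U_R=u\text{ if }W_R=\emptyset)
\]
satisfy the following for every $R\ge2$.
\begin{itemize}
\item[(B1)] Distinct points of $W_R$ are at distance at least $R^{-A}$.
\item[(B2)] $P^nU_R\le A\rho^nU_R+R^A$ for all $n\ge0$.
\item[(B3)] $|P^n\psi(y)-m(\psi)|\le AR^{-\alpha}\|\psi\|_{\Lip}$ whenever $n\ge A\log(RU_R(y))$.
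\end{itemize}

\begin{defin}
A point $x$ is \emph{tempered} if, for every $\ve>0$, we have $\dist(x,W_R)\ge\exp(-R^\ve)$ for all large $R$.
\end{defin}

A \emph{weight} is a bounded Borel function $w:\supp\mu\times\cX\to\mathbb C$. Its norms are taken in the second variable and maximized over the first. Put
\[
P_w\psi(y)=\sum_g\mu(g)e^{w(g,y)}\psi(gy),\qquad Z_N(w)=P_w^N1(x).
\]
For the weight $w(g,y)=zf(y)$ we have $Z_N(zf)=\EXP_x(e^{zS_N})$.

By $[A]$ and analytic perturbation theory \cite[Chapter VII]{Ka}, there are $\ve_1>0$, $C_1\ge1$ and $\rho_1<1$ such that, on $L^2(m)$ and for $\|w\|_\infty\le\ve_1$,
\begin{equation}\label{Dec}
P_w^n=\lambda(w)^n\Pi_w+Q_w^n,\qquad \Pi_wQ_w=Q_w\Pi_w=0,\qquad\|Q_w^n\|\le C_1\rho_1^n .
\end{equation}
Here $\Pi_w$ is a rank one projection with $\|\Pi_w-\Pi_0\|\le\frac12$, and $\lambda$ is analytic, with $\lambda(0)=1$ and $|\lambda(w)|\ge\sqrt{\rho_1}$. Put
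\[
m_w(\psi)=\frac{m(\Pi_w\psi)}{m(\Pi_w1)}=\lim_{n\to\infty}\frac{m(P_w^n\psi)}{m(P^n_w1)} .
\]
If $w$ is real, then $\lambda(w)>0$ and $m_w$ is a probability measure with an $L^2$ density.

For bounded $f$ let $\Omega(z)=\log\lambda(zf)$. As usual, $\Omega'(0)=m(f)$ and
\begin{equation}\label{Var}
\Omega''(0)=\sigma^2(f):=\|\varphi\|_2^2-\|P\varphi\|_2^2,\qquad\varphi=\sum_{k\ge0}P^k(f-m(f)).
\end{equation}
Suppose $\sigma^2(f)>0$. For $a$ near $m(f)$, let $\theta_a$ be the small solution of $\Omega'(\theta_a)=a$, and let $I(a)=a\theta_a-\Omega(\theta_a)$. This function is analytic, $I''(a)=1/\Omega''(\theta_a)$, and no starting point enters its definition.

\medskip\noindent
\underline{\textbf{Condition $[C]$}}: $\sigma^2(f)>0$, and for each $\delta>0$ there is $n$ such that
\[
\sup_{|s|\ge\delta}\|P_{isf}^n\|_{L^2\to L^2}<1 .
\]

\begin{rem}\label{Cramer}
Under $[A']$, condition $[C]$ follows from \emph{Cram\'er's condition}
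\[
\limsup_{|s|\to\infty}|m(e^{isf})|<1 .
\]
Indeed, $f$ is then not a.e.\ constant, so $\sigma^2(f)>0$ by \eqref{Var}. Also $\sup_{|s|\ge\delta}|m(e^{isf})|<1$, because a characteristic function whose modulus equals $1$ at a non-zero point has periodic modulus. By $[A']$, unit vectors $\psi_j$ with $\|P\psi_j\|_2\to1$ satisfy $|m(\psi_j)|\to1$, so they are within $o(1)$ of unimodular constants. Hence $\|Pe^{is_jf}P\psi_j\|_2\to1$ forces $|m(e^{is_jf})|\to1$. This gives $[C]$ with $n=2$.
\end{rem}

The first theorem makes no Diophantine assumption.

\begin{thm}\label{LDP}
Assume $[A]$ and $[B]$. There is $\ve_0>0$ such that the following holds for every $x$ with infinite orbit.
\begin{enumerate}
\item[$(a)$] If $w$ is a real Lipschitz weight with $\|w\|_\infty\le\ve_0$, then
\[
\frac{Z_{N+1}(w)}{Z_N(w)}\to\lambda(w),\qquad\frac{P_w^N\psi(x)}{Z_N(w)}\to m_w(\psi)\quad\text{for all Lipschitz }\psi .
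\]
\item[$(b)$] Let $f$ be bounded, Borel and continuous at $m$-almost every point. Then $\frac1N\log\EXP_x(e^{\theta S_N})\to\Omega(\theta)$ whenever $|\theta|\,\|f\|_\infty\le\ve_0$. If $\sigma^2(f)>0$, there is $a_0>m(f)$, independent of $x$, such that
\[
\lim_{N\to\infty}\frac1N\log\Prob_x(S_N\ge aN)=-I(a)\qquad\text{for all }a\in(m(f),a_0).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part $(a)$ gives a rigidity statement for steps that are not iid. Let a chain move from $y$ to $gy$ with probability $\mu(g)e^{w(g,y)}$, where $w$ is as in $(a)$. Then $Z_N(w)=1$, so its law converges to $m_w$ from every point with infinite orbit. By dominated convergence, $m_w$ is its only stationary probability measure that gives no mass to finite orbits. See \cite{BZ} for rigidity under perturbations of the maps $g$.
\end{rem}

The next two theorems decide where the exact asymptotics hold.

\begin{thm}\label{Strong}
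Assume $[A]$ and $[B]$, and let $f$ be a H\"older function satisfying $[C]$. There is $a_0>m(f)$ such that, for every tempered $x$, every $a\in(m(f),a_0)$ and every $r\ge0$,
\[
\Prob_x(S_N\ge aN)\,e^{I(a)N}=\sum_{k=0}^{r}\frac{D_k(a,x)}{N^{k+1/2}}+O\big(N^{-r-3/2}\big).
\]
The limit $H_x(\theta_a)=\lim_Ne^{-N\Omega(\theta_a)}\EXP_x(e^{\theta_aS_N})$ exists and is positive, and
\[
D_0(a,x)=\frac{H_x(\theta_a)\sqrt{I''(a)}}{\theta_a\sqrt{2\pi}} .
\]
\end{thm}

\begin{thm}\label{Converse}
Assume $[A']$ and $[B]$, and that some Lipschitz function $f_0$ has an absolutely continuous law under $m$. Let $x$ have infinite orbit and not be tempered. Then there are a H\"older function $f$ satisfying Cram\'er's condition, a number $a_0>m(f)$ and integers $N_j\to\infty$ such that, for every $a\in(m(f),a_0)$,
\[
\Prob_x(S_{N_j}\ge aN_j)\,e^{I(a)N_j}\le\exp\big(-N_j^{1/3}\big)\qquad\text{for all large }j .
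\]
\end{thm}

\begin{cor}\label{Iff}
Let $\cX$ be a connected Riemannian manifold with normalized volume $m$, and assume $[A']$ and $[B]$. For a point $x$ with infinite orbit, the following are equivalent.
\begin{enumerate}
\item[$(a)$] The point $x$ is tempered.
\item[$(b)$] For every H\"older $f$ satisfying Cram\'er's condition, $S_N$ admits strong expansions of all orders at each $a>m(f)$ close enough to $m(f)$.
\item[$(c)$] Statement $(b)$ holds with ``order $0$'' in place of ``all orders''.
\end{enumerate}
Every non-constant Lipschitz function satisfies Cram\'er's condition.
\end{cor}

\section{Proofs of the main results}\label{Proofs}

Fix $x$ with infinite orbit. For a real weight $w$ define the tilted laws
\[
\nu_N(\psi)=P_w^N\psi(x)/Z_N(w).
\]
The first lemma compares them with $m$.

\begin{lem}\label{Dom}
There are $K,C\ge1$ and $\ve_2>0$, depending only on the constants in $[B]$, with the following property. Let $w$ be real with $b=\|w\|_\infty\le\ve_2$, let $R\ge2$ and let $N\ge K\log(RU_R(x))$. Then, for every $\beta\in(0,1]$ and every non-negative $\psi\in C^\beta$,
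\[
\nu_N(\psi)\le R^{Kb}\big(m(\psi)+CR^{-\alpha\beta}\|\psi\|_{C^\beta}\big).
\]
\end{lem}

\begin{proof}
For $\psi\ge0$ we have $e^{-bk}P^k\psi\le P_w^k\psi\le e^{bk}P^k\psi$. Therefore
\begin{equation}\label{Untilt}
\nu_{t+k}(\psi)=\frac{\nu_t(P_w^k\psi)}{\nu_t(P_w^k1)}\le e^{2bk}\,\nu_t(P^k\psi).
\end{equation}
Choose $n_0\ge1$ with $A\rho^{n_0}\le\frac14$, and define $\ve_2$ by $e^{2\ve_2n_0}=2$. By (B2) and \eqref{Untilt},
\[
\nu_{t+n_0}(U_R)\le\tfrac12\nu_t(U_R)+2R^A\quad(t\ge0),\qquad\nu_t(U_R)\le2\big(AU_R(x)+R^A\big)\quad(t<n_0).
\]
Iterating, we get $\nu_t(U_R)\le8R^A$ as soon as $t\ge n_0(1+\log_2U_R(x))$. For such $t$, Markov's inequality gives $\nu_t\{U_R>R^{A+1}\}\le8/R$.

Let $k=\lceil A(A+2)\log R\rceil$. Then (B3) applies with $n=k$ at every $y$ with $U_R(y)\le R^{A+1}$. So, for Lipschitz $\psi\ge0$,
\[
\nu_t(P^k\psi)\le m(\psi)+(A+8)R^{-\alpha}\|\psi\|_{\Lip}.
\]
Choose $K$ so that $2k\le K\log R$ and $k+n_0(1+\log_2U)\le K\log(RU)$ for all $R\ge2$, $U\ge1$. Then \eqref{Untilt} with $t=N-k$ proves the case $\beta=1$.

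In general put $M=\|\psi\|_{C^\beta}$, $\delta=R^{-\alpha}$ and
\[
\psi_\delta(y)=\inf_{y'}\big[\psi(y')+M\delta^{\beta-1}\dist(y,y')\big].
\]
Then $0\le\psi_\delta\le\psi\le\psi_\delta+M\delta^\beta$ and $\|\psi_\delta\|_{\Lip}\le2M\delta^{\beta-1}$. Apply the case $\beta=1$ to $\psi_\delta$.
\end{proof}

The second lemma turns decay in $L^2$ into an estimate at $x$. Only the real part of the weight has to be small.

\begin{lem}\label{Transfer}
Let $\beta\in(0,1]$ and $\tau\in(0,1)$. There are $\ve,c,C>0$ with the following property. Let $w$ be a $\beta$-H\"older weight with $\|\re w\|_\infty\le\ve$, and let $\psi\in C^\beta$ satisfy $\|P_w^\ell\psi\|_2\le M\tau^\ell$ for all $\ell\ge0$. If $R\ge2$ and $N\ge(K+1)\log(RU_R(x))$, then
\[
|P_w^N\psi(x)|\le CR^{-c}\Big(M+(1+\|w\|_{C^\beta})\|\psi\|_{C^\beta}\Big)Z_N(\re w).
\]
\end{lem}

\begin{proof}
Let $b=\|\re w\|_\infty$, $\ell=\lfloor\alpha\log R/(4\log L)\rfloor\le\log R$, and $\Psi=|P_w^\ell\psi|$. Define $c$ by
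\[
2c=\min\Big\{\frac{\alpha|\log\tau|}{4\log L},\ \frac{\alpha\beta}2\Big\}.
\]
Then $m(\Psi)\le M\tau^{-1}R^{-2c}$. We have
\[
P_w^\ell\psi(y)=\EXP_y\Big[\exp\Big(\sum_{k=1}^\ell w(g_k,X_{k-1})\Big)\psi(X_\ell)\Big],
\]
and each map $y\mapsto X_k$ is $L^k$-Lipschitz. Hence
\[
\|\Psi\|_{C^\beta}\le e^{b\ell}L^{\beta\ell}(1+\ell\|w\|_{C^\beta})\|\psi\|_{C^\beta}\le CR^{b+\alpha\beta/2}(1+\|w\|_{C^\beta})\|\psi\|_{C^\beta}.
\]
Let $\nu_t$ be the tilted laws for the weight $\re w$. Then
\[
|P_w^N\psi(x)|\le Z_{N-\ell}(\re w)\,\nu_{N-\ell}(\Psi)\le R^b\,Z_N(\re w)\,\nu_{N-\ell}(\Psi).
\]
Lemma \ref{Dom} applies at time $N-\ell$. It gives the asserted bound with $R^{(K+2)b-2c}$ in place of $R^{-c}$. Take $\ve=\min\{\ve_2,c/(K+2)\}$.
\end{proof}

Let $\ve_0(\beta)$ be the smaller of $\ve_1/2$ and the number $\ve$ given by Lemma \ref{Transfer} for $\tau=\rho_1$. Put $\ve_0=\ve_0(1)$. The function $\psi=P_w1-\lambda(w)$ satisfies $\Pi_w\psi=0$. So \eqref{Dec} and Lemma \ref{Transfer} give, for $\beta$-H\"older $w$ with $\|w\|_\infty\le\ve_0(\beta)$,
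\begin{equation}\label{Ratio}
|Z_{N+1}(w)-\lambda(w)Z_N(w)|\le CR^{-c}Z_N(\re w)\quad\text{if }N\ge(K+1)\log(RU_R(x)).
\end{equation}
Here $c$ depends on $\beta$ but not on $w$, and $C$ depends on $w$ only through a bound on $\|w\|_{C^\beta}$.

\begin{lem}\label{Cont}
On the real weights with $\|w\|_\infty\le\ve_1$, the function $\log\lambda$ is convex, $1$-Lipschitz for the sup norm, and uniformly continuous for the norm of $L^1(\mu\times m)$.
\end{lem}

\begin{proof}
By \eqref{Dec}, $\frac1n\log m(P_w^n1)=\log\lambda(w)+O(1/n)$ uniformly in $w$. The left side is convex by H\"older's inequality, and it is $1$-Lipschitz for the sup norm. It is uniformly continuous in $L^1$ for each $n$, since $m(P_w^n1)\ge e^{-n\ve_1}$ and, by invariance of $m$,
\[
|m(P_w^n1)-m(P_{w'}^n1)|\le ne^{n\ve_1}\|w-w'\|_{L^1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Since $x$ has infinite orbit, $U_R(x)<\infty$ for every $R$. Letting $N\to\infty$ and then $R\to\infty$ in \eqref{Ratio} gives the first limit in $(a)$. As $\Pi_w$ has rank one, $\Pi_w(\psi-m_w(\psi))=0$. So the second limit follows in the same way from Lemma \ref{Transfer}, applied to $\psi-m_w(\psi)$.

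For $(b)$, put
\[
f_j^-(y)=\inf_{y'}[f(y')+j\dist(y,y')],\qquad f_j^+(y)=\sup_{y'}[f(y')-j\dist(y,y')].
\]
These functions are Lipschitz and bounded by $\|f\|_\infty$. They satisfy $f_j^-\le f\le f_j^+$ and converge to $f$ at its points of continuity, hence in $L^1(m)$. The number $Z_N(\theta f)$ lies between $Z_N(\theta f_j^-)$ and $Z_N(\theta f_j^+)$. By $(a)$, $\frac1N\log Z_N(\theta f_j^\pm)\to\log\lambda(\theta f_j^\pm)$. By Lemma \ref{Cont}, these limits tend to $\Omega(\theta)$ as $j\to\infty$. This proves the first claim.

Take $0<\theta_0<\ve_0/\|f\|_\infty$ with $\Omega''>0$ on $[0,\theta_0]$, and let $a_0=\Omega'(\theta_0)$. The LDP now follows by the usual G\"artner--Ellis argument. The upper bound is Chebyshev's inequality. For the lower bound, tilt by $e^{\theta S_N}$ with $\theta_a<\theta<\theta_0$. Under the tilted law, $S_N/N\to\Omega'(\theta)>a$ in probability. So the lower limit is at least $\Omega(\theta)-\theta\Omega'(\theta)$, which tends to $-I(a)$ as $\theta\downarrow\theta_a$.
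\end{proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
Let $f\in C^\beta$, and write $Z_N(z)$, $\lambda(z)$, $P_z$ for $Z_N(zf)$, $\lambda(zf)$, $P_{zf}$.

\emph{Step 1: two estimates.} Since $\Omega''(0)>0$, we can choose $\delta>0$ such that $3\delta\|f\|_\infty\le\ve_0(\beta)$ and $\re\Omega''>0$ on the disc $|z|\le3\delta$. By Taylor's formula,
\begin{equation}\label{Quad}
-C_0s^2\le\re\Omega(\theta+is)-\Omega(\theta)\le-c_0s^2\qquad\text{for }|\theta+is|\le3\delta .
\end{equation}
Take $n$ from $[C]$ for this $\delta$. We have $\|P_{\theta+is}^n-P_{is}^n\|\le e^{n|\theta|\|f\|_\infty}-1$ for all $s$. Hence there are $\theta_0\in(0,\delta]$, $M$ and $\tau<1$ such that $\|P^\ell_{\theta+is}1\|_2\le M\tau^\ell$ for $0\le\theta\le\theta_0$, $|s|\ge\delta$ and $\ell\ge0$. Decrease $\theta_0$ so that Lemma \ref{Transfer} applies to these weights with this $\tau$, and put $a_0=\Omega'(\theta_0)$. None of these choices involves $x$.

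Let $x$ be tempered. For any fixed $q$, the choice $R=N^q$ satisfies $N\ge(K+1)\log(RU_R(x))$ for large $N$. So \eqref{Ratio} and Lemma \ref{Transfer} give, for every $p$ and all $N\ge1$,
\begin{align}
|Z_{N+1}(z)-\lambda(z)Z_N(z)|&\le C_pN^{-p}Z_N(\re z),&&|z|\le3\delta,\label{Low}\\
|Z_N(\theta+is)|&\le C_p(1+|s|)N^{-p}Z_N(\theta),&&0\le\theta\le\theta_0,\ |s|\ge\delta.\label{High}
\end{align}
The rest of the proof uses $x$ only through these two estimates.

\emph{Step 2: low frequencies.} Put $Y_N(z)=Z_N(z)/\lambda(z)^N$, an analytic function. For real $z$ it is positive, and $Y_{N+1}/Y_N=1+O(N^{-2})$ by \eqref{Low}. So $Y_N$ converges uniformly on $[-3\delta,3\delta]$ to a positive function $H_x$. In particular, $Z_N(\re z)\le C\lambda(\re z)^N$. Now \eqref{Quad} and \eqref{Low} give
\[
|Y_{n+1}(z)-Y_n(z)|\le C_pn^{-p}e^{C_0n(\operatorname{Im}z)^2},\qquad|z|\le3\delta .
\]
Fix $a\in(m(f),a_0)$ and let $\theta=\theta_a$. Cauchy's estimate on discs of radius $\delta n^{-1/2}$ yields
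\begin{equation}\label{Cauchy}
\big|(Y_{n+1}-Y_n)^{(j)}(\theta+is)\big|\le C_{p,j}\,n^{j/2-p}e^{2C_0ns^2},\qquad|s|\le\delta .
\end{equation}
Taking $s=0$, we see that $Y_N^{(j)}(\theta)=H_j+O(N^{-p})$ for every $p$, for some numbers $H_j$ with $H_0=H_x(\theta)$.

Let $s_N=(B\log N/N)^{1/2}$, with $B$ to be chosen. If $3\le n\le N$ and $|s|\le s_N$, then $ns^2\le B\log n$. Summing \eqref{Cauchy} with $p$ large shows that each $Y_N^{(j)}(\theta+is)$ is bounded for $|s|\le s_N$, uniformly in large $N$. Therefore
\begin{equation}\label{Taylor}
Y_N(\theta+is)=\sum_{j=0}^{2r+1}H_j\frac{(is)^j}{j!}+O\big(|s|^{2r+2}+N^{-r-1}\big),\qquad|s|\le s_N .
\end{equation}

\emph{Step 3: the other frequencies.} Put $\Phi_N(s)=e^{-iasN}Z_N(\theta+is)/\lambda(\theta)^N$ and $T=N^{r+2}$. For $|s|\le\delta$, iterate \eqref{Low} from time $\lfloor N/2\rfloor$ to time $N$ and use \eqref{Quad}. This gives
\[
|\Phi_N(s)|\le C_p\big(e^{-c_0Ns^2/2}+N^{1-p}\big).
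\]
For $\delta\le|s|\le T$ use \eqref{High}. With $B$ and $p$ large we obtain
\begin{equation}\label{Tail}
\int_{s_N\le|s|\le T}|\Phi_N(s)|\,ds=O(N^{-r-2}).
\end{equation}
As $\Phi_N$ is bounded, it follows that $\int_{-T}^T|\Phi_N|=O(1)$.

\emph{Step 4: inversion.} Let $h(t)=e^{-\theta t}1_{t\ge0}$, so that $\hat h(s)=\int h(t)e^{-ist}dt=1/(\theta+is)$. Then
\[
\Prob_x(S_N\ge aN)\,e^{I(a)N}=\lambda(\theta)^{-N}\,\EXP_x\big[e^{\theta S_N}h(S_N-aN)\big].
\]
By Graham and Vaaler \cite{GV}, there are continuous integrable functions $h^-\le h\le h^+$ with $\int(h^+-h^-)\le C/T$ whose Fourier transforms vanish outside $[-T,T]$. Replacing $h$ by $h^\pm$ turns the right side into $\frac1{2\pi}\int_{-T}^T\hat h^\pm\Phi_N$, and $|\hat h^\pm-\hat h|\le C/T$. By Step 3,
\[
\Prob_x(S_N\ge aN)\,e^{I(a)N}=\frac1{2\pi}\int_{|s|\le s_N}e^{N\phi(s)}\,\frac{Y_N(\theta+is)}{\theta+is}\,ds+O(N^{-r-2}),
\]
where
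\[
\phi(s)=\Omega(\theta+is)-\Omega(\theta)-ias=-\tfrac12\Omega''(\theta)s^2+O(s^3),\qquad\re\phi(s)\le-c_0s^2 .
\]
Insert \eqref{Taylor}. Its error term contributes $O(N^{-r-3/2})$. What remains is a Laplace integral whose phase and amplitude are analytic and independent of $N$. Substitute $s=t/\sqrt N$ and expand in powers of $N^{-1/2}$. The coefficient of $N^{-j/2}$ is $e^{-\Omega''(\theta)t^2/2}$ times a polynomial in $t$ with the parity of $j$, so the odd powers integrate to zero. This gives the expansion, with $D_0=H_0/(\theta\sqrt{2\pi\Omega''(\theta)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Converse}]
We subtract from $f_0$ small bumps around the finite orbits that $x$ approaches too closely. The walk feels these bumps for a long time, but the rate function hardly does.

\emph{Step 1: the scales.} There are $\ve\in(0,1)$ and arbitrarily large integers $R$ with $\dist(x,W_R)\le\exp(-R^\ve)$. Take a point of $W_R$ nearest to $x$, and replace $R$ by the least integer $R'\ge2$ for which $W_{R'}$ contains this point. The inequality persists, and the new values are still unbounded because $x$ has infinite orbit. When they are large, (B1) gives $\dist(x,W_{R'-1})\ge\frac12R'^{-A}$. So there is an infinite set $\mathcal R$ of integers such that
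\begin{equation}\label{Scales}
\dist(x,W_R)\le\exp(-R^\ve),\qquad U_{R-1}(x)\le R^{A+1}\qquad(R\in\mathcal R).
\end{equation}

\emph{Step 2: the bumps.} Put $\chi_R=\max\{0,\,1-R^{(A+1)/\kappa}\dist(\cdot,W_R)\}$. By (B2), Jensen's inequality and the invariance of $m$,
\[
m(\min\{U_R,M\})\le m(\min\{A\rho^nU_R+R^A,M\}).
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $m(U_R)\le R^A$. Hence $m\{\chi_R>0\}\le1/R$.

Let $N(R)=\lfloor R^\ve/(2\log L)\rfloor$. If $R\in\mathcal R$ and $n\le N(R)$, then $\dist(X_n,W_R)\le\exp(-R^\ve/2)$ for every choice of the steps. After removing finitely many elements of $\mathcal R$, we therefore have
\begin{equation}\label{Stay}
\chi_R(X_n)\ge\tfrac12\qquad(n\le N(R),\ R\in\mathcal R).
\end{equation}

\emph{Step 3: the observable.} Let $c$ be the exponent in \eqref{Ratio} for $\beta=1$, and let $\gamma=\frac12\min\{c,\ve\}$. We choose $R_j\in\mathcal R$ inductively and put
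\[
\eta_j=R_j^{-\gamma},\qquad N_j=N(R_j),\qquad f_j=f_{j-1}-\eta_j\chi_{R_j},\qquad\Omega_j(\theta)=\log\lambda(\theta f_j).
\]
Let $0<\theta\le\theta_1:=\ve_0/(\|f_0\|_\infty+1)$. The choices below ensure that $\sum\eta_j\le1$, so that $\|\theta f_j\|_\infty\le\ve_0$.

Suppose $f_{j-1}$ has been chosen. It is Lipschitz. By \eqref{Scales}, we may apply \eqref{Ratio} to $\theta f_{j-1}$ with $R=R_j-1$, at all times after $(K+1)(A+2)\log R_j$. At earlier times $|\log(Z_{n+1}/Z_n)|\le\ve_0$. So
\begin{equation}\label{Upper}
\log Z_{N_j}(\theta f_{j-1})\le N_j\Omega_{j-1}(\theta)+C\log R_j+M_{j-1}N_jR_j^{-c},
\end{equation}
where $C$ does not depend on $j$, and $M_{j-1}$ depends on $f_{j-1}$ but not on $R_j$ or $\theta$. With $\eta_0=1$, take $R_j$ so large that
\[
R_j\ge5^j,\qquad\eta_j\le4^{-j}\eta_{j-1},\qquad M_{j-1}R_j^{-c}\le\eta_j/j .
\]
Let $f=\lim f_j$. For $\beta=\gamma\kappa/(2A+2)$ we have $\|\chi_{R_j}\|_{C^\beta}\le2\eta_j^{-1/2}$, so $f\in C^\beta$. Also $f=f_0$ outside a set of measure at most $\frac14$. Hence $\limsup|m(e^{isf})|\le\frac12$ by the Riemann--Lebesgue lemma, and $\sigma^2(f)>0$ by Remark \ref{Cramer}.

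\emph{Step 4: the estimate.} Fix $\theta\in(0,\theta_1]$. By Lemma \ref{Cont}, the function $F_j(t)=\log\lambda(\theta f_{j-1}+t\chi_{R_j})$ is convex for $|t|\le t_0:=\ve_1/2$, and $F_j(t_0)-F_j(0)\to0$. Thus
\[
\Omega_{j-1}(\theta)-\Omega_j(\theta)=F_j(0)-F_j(-\theta\eta_j)\le\frac{\theta\eta_j}{t_0}\big(F_j(t_0)-F_j(0)\big)=o(\eta_j).
\]
The same lemma gives $\Omega_j(\theta)-\Omega(\theta)\le\theta\sum_{i>j}\eta_i=o(\eta_j)$. Since $f\le f_{j-1}-\eta_j\chi_{R_j}$, we get from \eqref{Stay} that
\[
Z_{N_j}(\theta f)\le e^{-\theta\eta_jN_j/2}Z_{N_j}(\theta f_{j-1}).
\]
Finally, $\eta_jN_j\ge c'N_j^{1/2}$ for some $c'>0$, because $\gamma\le\ve/2$. In particular $\log R_j=o(\eta_jN_j)$. Combining these bounds with \eqref{Upper},
\[
\log Z_{N_j}(\theta f)-N_j\Omega(\theta)\le-\big(\tfrac\theta2-o(1)\big)\eta_jN_j\le-N_j^{1/3}
\]
for large $j$. Choose $a_0$ so that $\theta_a\le\theta_1$ for $a<a_0$, and apply Chebyshev's inequality with $\theta=\theta_a$.
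\end{proof}

\begin{proof}[Proof of Corollary \ref{Iff}]
Let $f$ be Lipschitz. By the coarea formula, $f$ maps the restriction of $m$ to $\{\nabla f\ne0\}$ to an absolutely continuous measure. If $f$ is not constant, this set has positive measure, so Cram\'er's condition holds. For $f_0=\exp(-\dist(\cdot,x_0))$ it has full measure. Now $(a)\Rightarrow(b)$ follows from Theorem \ref{Strong} and Remark \ref{Cramer}, $(b)\Rightarrow(c)$ is trivial, and $(c)\Rightarrow(a)$ follows from Theorem \ref{Converse}.
\end{proof}

\section{Examples}\label{Eg}

We use a standard fact about random matrix products. Suppose $\mu$ is a finitely supported measure on $\SL(V)$ that generates an unbounded, strongly irreducible group. Put $\bar g_n=g_n\cdots g_1$. By Furstenberg's theorem, $\frac1n\EXP\log|\bar g_nv|$ converges to a positive limit, uniformly over unit vectors $v$ \cite{BQ3}. Expanding $|\bar g_nv|^{-\kappa}$ to second order in $\kappa$ for one large $n$, and then iterating, gives the following. For every small $\kappa>0$ and all large $n$,
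\begin{equation}\label{Expand}
\EXP|\bar g_nv|^{-\kappa}\le\tfrac14|v|^{-\kappa}\qquad(v\ne0).
\end{equation}

We also note that $P^*P$ is the Markov operator of the walk with steps $hg^{-1}$, where $g,h$ are independent with law $\mu$. So $[A']$ is equivalent to $[A]$ for that walk. In both examples below, $[A']$ therefore holds if $\mu$ is symmetric or charges the identity.

\subsection{Linear random walks on tori}

Let $\cX=\T^d$, $d\ge2$, with Lebesgue measure $m$. Let $W_R$ be the set of rational points with denominator at most $R$.

\begin{thm}\label{Torus}
Let $\mu$ be finitely supported on $\SL_d(\Z)$. Suppose that $\Gamma$ acts strongly irreducibly on $\R^d$ and has semisimple Zariski closure. Then $[A]$ and $[B]$ hold, so Theorem \ref{LDP} applies at every irrational point. If the elements $hg^{-1}$, $g,h\in\supp\mu$, also generate a strongly irreducible group, then $[A']$ holds and Corollary \ref{Iff} applies.
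\end{thm}

An irrational $x$ is tempered exactly when, for each $\ve>0$, only finitely many rationals $p/q$ satisfy $\dist(x,p/q)<\exp(-q^\ve)$. This includes all Diophantine points and many Liouville points.

\begin{proof}
Condition $[A]$ is known \cite{FS}, and here is a short proof. In the Fourier basis of $L^2_0$, the operator $P^n$ has entries $\pi(\xi,\xi')=\Prob(\bar g_n^T\xi=\xi')$, where $\xi,\xi'\in\Z^d\setminus\{0\}$. Apply \eqref{Expand} to the transposes and to the inverse transposes. This gives
\[
\sum_{\xi'}\pi(\xi,\xi')|\xi'|^{-\kappa}\le\tfrac14|\xi|^{-\kappa},\qquad\sum_{\xi}\pi(\xi,\xi')|\xi|^{-\kappa}\le\tfrac14|\xi'|^{-\kappa}.
\]
By Schur's test, $\|P^n\|\le\frac14$ on $L^2_0$. Only strong irreducibility was used, so the claim about $[A']$ follows too.

Take $u=1$. Condition (B1) holds with $A=2$, and (B2) is proved in Appendix \ref{Drift}. For (B3) we use the theorem of He and de Saxc\'e \cite[Theorem 1.1]{HS}, which extends \cite{BFLM}. Under our hypotheses it gives $C_2,c_2>0$ with the following property. If $\xi\ne0$, $0<t<\frac12$, $n\ge C_2\log(|\xi|/t)$ and $|\EXP_y(e^{2\pi i\xi\cdot X_n})|\ge t$, then $y$ is within $e^{-c_2n}$ of a rational point with denominator at most $(|\xi|/t)^{C_2}$.

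Let $R$ be large, $J=\lfloor R^{1/(C_2(d+3))}\rfloor$ and $t=J^{-d-1}$. If $0<|\xi|_\infty\le J$, then $(|\xi|/t)^{C_2}\le R$. If $n\ge A\log(RU_R(y))$ with $A$ large, then $n\ge\log R$ and $e^{-c_2n}<\dist(y,W_R)$. So all these Fourier coefficients are smaller than $t$. The Fej\'er mean of order $J$ of a Lipschitz function $\psi$ is uniformly within $CJ^{-1/2}\|\psi\|_{\Lip}$ of $\psi$. Hence
\[
|P^n\psi(y)-m(\psi)|\le\big(CJ^{-1/2}+(2J+1)^dt\big)\|\psi\|_{\Lip}.
\]
This is (B3), the case of bounded $R$ being trivial for large $A$. It also shows that irrational points have infinite orbits.
\end{proof}

\subsection{Simple homogeneous spaces}

Let $G$ be a connected non-compact simple real Lie group with finite centre, and let $\Lambda$ be a lattice. Give $\cX=G/\Lambda$ the metric induced by a right invariant Riemannian metric on $G$. Let $m$ be the Haar probability measure, let $x_0=\Lambda$, and let $W_R$ be the union of the $\Gamma$-orbits with at most $R$ points.

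We assume that $\mu$ is finitely supported and that $\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$. Following \cite{BH2}, we call $\mu$ \emph{algebraic} if $\Ad(\Gamma)$ and $\Ad(\Lambda)$ have algebraic entries in some common basis.

\begin{thm}\label{Hom}
Condition $[A]$ holds. If the elements $hg^{-1}$, $g,h\in\supp\mu$, generate a Zariski dense group, then $[A']$ holds. If $\Lambda$ is arithmetic and $\mu$ is algebraic, then $[B]$ holds.
\end{thm}

For instance, all results of Section \ref{Main} apply on $\SL_d(\R)/\SL_d(\Z)$ to every symmetric, finitely supported, Zariski dense $\mu$ with algebraic entries.

\begin{proof}
The representation of $G$ on $L^2_0$ has no almost invariant vectors, and the closure of $\Gamma$ is not amenable. Under these hypotheses the spectral radius of $P$ on $L^2_0$ is less than $1$, by \cite[Theorem C]{Sh}. This gives $[A]$, and also $[A']$ when applied to $P^*P$.

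The function $u$ and conditions (B1), (B2) are treated in Appendix \ref{Drift}. For (B3) we use \cite[Theorem 1.3]{BH2}. It gives $A_1>1$ such that $|P^n\psi(y)-m(\psi)|\le R^{-1/A_1}\|\psi\|_{\Lip}$ whenever $R\ge2^{A_1}$ and
\[
n\ge\log R+A_1\max\big\{|\log\dist(y,W_R)|,\ \dist(y,x_0)\big\}.
\]
The first entry of the maximum is omitted if $W_R$ is empty. By \eqref{Height} and \eqref{Where} below, the maximum is at most $C\log(RU_R(y))$. This gives (B3).
\end{proof}

The arithmetic assumptions can be dropped if the initial law has positive dimension.

\begin{thm}
Let $\Lambda$ be any lattice, and let $\mu$ be any finitely supported Zariski dense measure. Let $X_0$ have a compactly supported law $\nu$, independent of the steps, such that $\nu(B(y,r))\le Cr^{s}$ for some $s>0$ and all $y,r$. Then the conclusion of Theorem \ref{Strong} holds under $\Prob_\nu$ for every H\"older $f$ satisfying $[C]$, with $a_0$ depending also on $\nu$.
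\end{thm}

\begin{proof}
For such $\nu$, \cite[Theorem 1.2]{BH2} gives $\alpha\in(0,1]$ such that
\[
|\nu(P^n\psi)-m(\psi)|\le Ce^{-\alpha n}\|\psi\|_{\Lip}.
\]
Define $Z_N$ and $\nu_N$ with $\nu$ in place of evaluation at $x$, and use \eqref{Untilt} with $t=0$. The conclusion of Lemma \ref{Dom} follows at all times in $[N/2,N]$, with $R=e^{N/2}$ and $K=4$. The proof of Lemma \ref{Transfer} then goes through with this $R$. This gives \eqref{Low} and \eqref{High}, which is all that Steps 2--4 of the proof of Theorem \ref{Strong} use.
\end{proof}

\subsection{Thresholds far from the mean}\label{FarSec}

The last example shows that Theorem \ref{LDP} has to be local. Let $g,g'\in\SL_2(\Z)$ have no common eigenvector and have all entries at least $200$. Put $\mu=\frac12(\delta_g+\delta_{g'})$, which satisfies the first hypothesis of Theorem \ref{Torus}. Let
\[
F(y)=\tfrac1{20}+\cos^{200}(\pi y_1),\qquad f=\log F,\qquad a=-\tfrac1{10}.
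\]
We have $m(F)=\frac1{20}+4^{-100}\binom{200}{100}<\frac18$, so $a>m(f)$.

\begin{prop}\label{Far}
For almost every $x\in\T^2$, $\Prob_x(S_N\ge aN)=0$ for all large $N$. For a residual set of $x$, this probability is $0$ for infinitely many $N$ and at least $2^{-N}$ for infinitely many $N$.
\end{prop}

\begin{proof}
Fix the steps. The first coordinate of $X_k$ is $\xi_k\cdot x$, where $\xi_k=g_1^T\cdots g_k^Te_1$, and $\xi_{k+1}\ge200\,\xi_k$ entrywise. So $\sum n_k\xi_k=0$ has no non-trivial integer solution with all $|n_k|\le100$. Since $F$ is a trigonometric polynomial of degree $100$ in $y_1$, we get $\int e^{S_N}dm=m(F)^N\le8^{-N}$. Summing over at most $2^N$ choices of steps,
\[
m\{x:\Prob_x(S_N\ge aN)>0\}\le\big(e^{1/10}/4\big)^N .
\]
The Borel--Cantelli lemma gives the first claim.

If $x$ lies on the stable line of $g$ through $0$, then $f(g^nx)\to f(0)>0$. So $\Prob_x(S_N>aN)\ge2^{-N}$ for large $N$. This line is dense. For each $N$, the conditions $\Prob_x(S_N\ge aN)=0$ and $\Prob_x(S_N>aN)\ge2^{-N}$ are open in $x$. The second claim follows from Baire's theorem.
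\end{proof}

\appendix
\section{The drift inequality}\label{Drift}

We verify (B1) and (B2) in the examples, by the method of \cite{EM,BQ1}. No arithmetic assumption is needed here. Let $\inj$ denote the injectivity radius, truncated at $1$. Fix $\kappa$ and $n=n_0$ for which \eqref{Expand} holds, in the standard representation for $\T^d$ and in the adjoint representation for $G/\Lambda$. Write $\bar g=\bar g_{n_0}$ and $V(y,y')=\dist(y,y')^{-\kappa}$.

\emph{Two points.} Suppose $\dist(y,y')\le c\inj(y')$ with $c$ small. On $G/\Lambda$ we have $y=\exp(v)y'$ and $\bar gy=\exp(\Ad(\bar g)v)\bar gy'$. The distances before and after the step equal $|v|$ and $|\Ad(\bar g)v|$, up to factors between $\frac45$ and $\frac54$. On the torus they are exactly $|v|$ and $|\bar gv|$, with $v=y-y'$. So \eqref{Expand} gives $\EXP V(\bar gy,\bar gy')\le\frac12V(y,y')$. For all other pairs, $V(\bar gy,\bar gy')\le L^{n_0}V(y,y')\le C/\inj(y')$. Thus, for $y\neq y'$,
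\begin{equation}\label{Pair}
\EXP V(\bar gy,\bar gy')\le\tfrac12V(y,y')+C/\inj(y').
\end{equation}

\emph{The height on $G/\Lambda$.} By \cite{EM} (see also \cite[\S6]{BQ1}), there is a Borel function $u:\cX\to[1,\infty)$ with relatively compact sublevel sets such that $Pu\le\rho u+b$ for some $\rho<1$ and $b$. An inequality of this form for a power of $P$ suffices, since $u$ may be replaced by a weighted sum of the functions $P^ku$.

Outside a bounded set, $Pu\le\rho'u$ with $\rho'=(1+\rho)/2$. Each step moves a point by a bounded distance. So the walk from $y$ needs at least $n\ge c\dist(y,x_0)-C$ steps to reach that set, and $1\le P^nu(y)\le\rho'^nu(y)$. Also, if $y=hx_0$ with $h$ at distance $\dist(y,x_0)$ from the identity, then $y$ has stabilizer $h\Lambda h^{-1}$ and $\|\Ad h^{\pm1}\|\le e^{C\dist(y,x_0)}$. Hence
\begin{equation}\label{Height}
\dist(y,x_0)\le C\log(2u(y)),\qquad\inj(y)\ge c\,e^{-C\dist(y,x_0)} .
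\end{equation}

\emph{Finite orbits.} The uniform measure on a finite orbit is stationary, so the mean of $u$ on the orbit is at most $b/(1-\rho)$. Thus $u\le CR$ on $W_R$, and by \eqref{Height},
\begin{equation}\label{Where}
\dist(y,x_0)\le C\log R,\qquad\inj(y)\ge R^{-C}\qquad(y\in W_R).
\end{equation}
Let $y,y'\in W_R$ be distinct. The orbit of the pair $(y,y')$ has at most $R^2$ elements. Averaging \eqref{Pair} over it shows that the mean of $V$ on this orbit is at most $R^C$. So $V(y,y')\le R^{C+2}$, which is (B1). Being bounded and separated, $W_R$ is finite. On the torus, (B1) and \eqref{Where} are immediate.

\emph{Proof of (B2).} Put $V_R=\dist(\cdot,W_R)^{-\kappa}$. Since $W_R$ is invariant, $V_R(gy)\le LV_R(y)$ for $g\in\supp\mu$. Suppose $\dist(y,W_R)\le\frac12L^{-n_0}R^{-A}$, and let $y'\in W_R$ be nearest to $y$. By (B1), $\bar gy'$ is a point of $W_R$ nearest to $\bar gy$, so \eqref{Pair} and \eqref{Where} apply. For all other $y$ we have $V_R(\bar gy)\le R^C$. Therefore
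\[
P^{n_0}V_R\le\tfrac12V_R+R^C .
\]
Iterating gives $P^nV_R\le C2^{-n/n_0}V_R+R^C$ for all $n$. Adding the bound $P^nu\le\rho^nu+b/(1-\rho)$, and enlarging $A$ and $\rho$, we obtain (B2).

\end{document}
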